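\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\T}{{\cal T}}
\begin{document}
\title{A SUM RULE FOR THE DECAY OF NUCLEI THROUGH
NEUTRON-ANTINEUTRON OSCILLATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that the width which a nucleus acquires through $n-\bar n$ mixing is
bounded by a dispersion integral of the antineutron inelasticity plus a sum over
quasibound states. The bound is sharp and does not contain the nuclear wave function.
It holds to all orders in the range of the forces, for local or nonlocal
energy-independent optical potentials. For the deuteron it is extended to a two-sided
inequality. As a consequence, the $40\%$ effective-range enhancement of the deuteron
width found in effective field theory is cancelled by the contact term left
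undetermined there, and this term is confined to an explicit interval. A solvable case
which saturates the bound removes most of the disagreement, by a factor of about two,
between that theory and potential models.
\end{abstract}

{\bf 1.} An interaction with $\Delta B=2$ mixes the neutron with the antineutron
\cite{kuz,mm} and makes nuclei unstable. It has been searched for with free neutrons
\cite{ill}, in oxygen \cite{sk} and in deuterium \cite{sno}. To compare these
experiments one needs the reduced lifetime $R$, the ratio of the lifetime of a bound
neutron to the square of the free oscillation time $\tau_{n\bar n}$. It is usually
computed numerically with a chosen optical potential \cite{san,dgr,fg,bar}.

Kopeliovich \cite{kop}, answering claims that the transition is not suppressed in
nuclei \cite{naz}, argued from analyticity that $R$ is set by an ordinary nuclear
energy scale. For the deuteron he expressed the width through the $\bar np$
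annihilation cross section at threshold, as Kondratyuk \cite{lak} had done by a related
method. These formulas neglect the range of the forces. A correction for one particular
deuteron wave function was added in \cite{kp}.

The most advanced analytic result is the next-to-leading order (NLO) calculation in
effective field theory (EFT) by Oosterhof, Long, de Vries, Timmermans and van Kolck
\cite{eft}. It contains one unknown constant. With this constant centred at zero it
gives $R_d=(1.1\pm0.3)\cdot10^{22}\,{\rm s}^{-1}$. Haidenbauer and Mei{\ss}ner
\cite{hm}, using chiral potentials with the same $\bar np$ scattering length, obtained
$(2.6\pm0.1)\cdot10^{22}\,{\rm s}^{-1}$, close to the older value of \cite{dgr}. They
reported that they had no clear explanation of the difference.

Here we obtain a relation between the width and annihilation data that needs no
expansion in the range. Section 2 fixes the framework. The sum rule and the bound for
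an arbitrary nucleus, Eqs.~(5) and (6), are proved in section 3. In section 4 we show
that the bound is attained and derive the two-sided inequality (15) for the deuteron.
The consequences for the EFT constant follow in section 5, and section 6 treats a
solvable case. The mathematical tool is a trace formula for dissipative operators, of
a type known from \cite{bk,ap,bmn,kor}. We prove the version that we need. What is new
is its connection with nuclear decay and the bounds that result.\\

{\bf 2.} We denote the mixing amplitude by $\delta m=1/\tau_{n\bar n}$, so that
$\mu_{n\bar n}=2\delta m$ in the notation of \cite{kop}. In vacuum the antineutron
probability is $\sin^2(\delta m\,t)$, and the mean transition rate over a short time
$t$ is $\delta m^2t$. For a nucleus with $N$ neutrons the Hamiltonian is
$$ H=\begin{pmatrix} H_N&\delta m\,C^\dagger\\ \delta m\,C&\bar H\end{pmatrix}.
\eqno(1)$$
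Here $H_N$ is the usual nuclear Hamiltonian, $\bar H$ describes an antineutron and the
remaining core, and $C$ turns one neutron into an antineutron with the same position
and spin.

We keep an arbitrary finite number of antineutron-core channels $c$, with orbital
momenta $L_c$, reduced mass $M$ and thresholds $\epsilon_c\ge0$, the lowest being zero.
On reduced radial functions
$$ \bar H=H_0+V,\qquad (H_0)_{cc'}=\delta_{cc'}\left[\frac1{2M}\left(-\frac{d^2}{dr^2}
+\frac{L_c(L_c+1)}{r^2}\right)+\epsilon_c\right]. \eqno(2)$$
For the deuteron the channels are $^3S_1$ and $^3D_1$, and nothing is truncated. The
optical potential is assumed to be independent of energy, absorptive and of short range:
$$ V=U-iW=\rho X\rho,\qquad U=U^\dagger,\quad W\ge0,\quad \rho=e^{-\alpha r},
\eqno(3)$$
with $\alpha>0$ and a bounded operator $X$. It may be nonlocal and arbitrarily strong.

Let $\psi$ be the normalized ground state of $H_N$, with a fixed spin projection, and
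let $-B<0$ be its energy. Put $\varphi=C\psi$. Before truncation $C^\dagger C=N$, and
truncation can only lower the norm, so $\|\varphi\|^2\le N$.

We assume that $-B$ is not an eigenvalue of $\bar H$, that is, no strictly stable
antineutron state is degenerate with the nucleus. Then $G(z)=(\bar H-z)^{-1}$ is regular
at $z=-B$, and the perturbation series in $\delta m$ converges. The level moves to
$E_*=-B-\delta m^2\langle\varphi|G|\varphi\rangle+O(\delta m^4)$, where $G=G(-B)$. To
this order, which we keep throughout, the width is \cite{san,dgr}
$$ \Gamma=\delta m^2\langle\varphi|\Omega|\varphi\rangle,\qquad
\Omega=\frac{G-G^\dagger}{i}=2G^\dagger WG\ \ge\ 0 . \eqno(4)$$
The decay is exponential at all times, up to an absolute error
$O(\delta m)$.\footnote{If $\psi_*=\psi+O(\delta m)$ is the exact eigenvector, then
$\|e^{-iHt}\psi-e^{-iE_*t}\psi\|\le2\|\psi_*-\psi\|$ for all $t\ge0$, because
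$e^{-iHt}$ is a contraction. See \cite{gal} for the two-level case.}\\

{\bf 3.} A single matrix element of $\Omega$ depends on the off-shell behaviour of the
forces, but its trace does not. Let $S(E)$ be the antineutron-core scattering matrix in
the open channels with the spin and parity of $\varphi$, and let $\eta(E)=|\det S(E)|$.
For one channel $\eta$ is the usual inelasticity. Let $E_j$ be the nonreal eigenvalues
of $\bar H$ (the quasibound states), repeated according to multiplicity, and let
$\gamma_j=-2\im E_j$ be their widths.

{\it Under the assumptions of section 2,}
$$ \Tr\Omega=\T\equiv\frac1\pi\int_0^\infty\frac{-\ln\eta(E)}{(E+B)^2}\,dE
+\sum_j\frac{\gamma_j}{|E_j+B|^2}\,, \eqno(5)$$
{\it the integral converges, the sum is finite, and}
$$ \Gamma\ \le\ N\,\delta m^2\,\T . \eqno(6)$$

Since $\Omega\ge0$, we have $\langle\varphi|\Omega|\varphi\rangle\le
\|\varphi\|^2\Tr\Omega$, so (6) follows from (5). We prove (5) in three steps, using
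the Fredholm determinant
$$ D(z)=\det[1+XK(z)],\qquad K(z)=\rho\,G_0(z)\rho,\qquad G_0(z)=(H_0-z)^{-1}.
\eqno(7)$$

The first step concerns the analytic properties of $D$. In channel $c$ the kernel of
$G_0$ is an entire function of $k_c=\sqrt{2M(z-\epsilon_c)}$. By the standard estimates
for Riccati-Bessel functions \cite{new}, its modulus is at most
$$ {\rm const}\cdot\frac{r_<}{1+|k_c|r_<}\,
\exp\left(|\im k_c|\,r_<-\im k_c\,r_>\right). $$
Hence $\rho^{1/2}G_0\rho^{1/2}$ is analytic for $\im k_c>-\alpha/2$. Its norm is
$O(|z|^{-1/2})$ at large $|z|$ in the cut plane, including both edges of the cut.

To pass to the trace norm, take a square integrable $g$ and put
$\chi=\rho^{1/2}G_0\rho g$. Then
$$ (H_0-z)\chi=\rho^{3/2}g+\frac{\alpha\chi'+\alpha^2\chi/4}{2M},\qquad
\|\chi'\|^2\le2M\|\chi\|\,\|H_0\chi\| , $$
which gives $\|H_0\chi\|\le{\rm const}\,[\|g\|+(1+|z|)\|\chi\|]$. The operator
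$\rho^{1/2}(H_0+B)^{-1}$ is of trace class. Indeed, the resolvent maps into functions
with two square integrable derivatives. On each interval $[j,j+1]$ their embedding into
$L^2$ has $n$-th singular value $O(n^{-2})$, and the weights $e^{-\alpha j/2}$ are
summable. Therefore
$$ K=[\rho^{1/2}(H_0+B)^{-1}]\,[(H_0+B)\rho^{1/2}G_0\rho] $$
is analytic in trace norm, with $\|K\|_1=O(|z|^{1/2})$, while $\|K\|\to0$. For large
$|z|$ it follows that
$$ D(z)\ne0,\qquad \big|\ln|D(z)|\big|\le2\|XK\|_1=O(|z|^{1/2}). \eqno(8)$$
Near any point of either edge of the cut, $D$ continues analytically in $z$ or, at a
threshold, in the vanishing momentum $k_c$. So $D$ has finitely many zeros in the closed
cut plane, each of finite order. Those off the cut are the eigenvalues of $\bar H$, with
their multiplicities. None lies in the upper half-plane, because $W\ge0$.

The second step relates $D$ to $G$ and $S$. We have
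$G(z)-G_0=-G_0\rho(1+XK)^{-1}X\rho G_0$ and $dK/dz=\rho G_0^2\rho$, so
$$ D'(z)/D(z)=-\Tr[G(z)-G_0(z)]. \eqno(9)$$
On the cut put $K_\pm=K(E\pm i0)$. Then $K_+-K_-=2\pi iY^\dagger Y$, where $Yg$ is the
vector of overlaps of $\rho g$ with the energy-normalized free waves of the open
channels. The scattering matrix is $S=1-2\pi iY(1+XK_+)^{-1}XY^\dagger$. Moving $Y$
cyclically inside the determinant gives the Birman-Krein relation
$$ \frac{D(E-i0)}{D(E+i0)}=\det\left[1-2\pi i(1+XK_+)^{-1}XY^\dagger Y\right]
=\det S(E). \eqno(10)$$

The third step is a dispersion relation for $h(z)=\ln|D(z)/D(z^*)|$ in the upper
half-plane. This function is harmonic apart from logarithmic singularities at the
points $E_j^*$. Its boundary value is $0$ for $E<0$ and, by (10), $-\ln\eta(E)$ for
$E>0$. At finitely many real points it may grow logarithmically. We claim that
$$ h(z)=\frac{\im z}{\pi}\int_0^\infty\frac{-\ln\eta(E)}{|E-z|^2}\,dE
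+\sum_j\ln\left|\frac{z-E_j}{z-E_j^*}\right| . \eqno(11)$$
By (8) the integral converges. Like $h$, the first term is $O(|z|^{1/2})$ at infinity
and at most logarithmic at the exceptional real points. The difference of the two sides
is harmonic and vanishes on the rest of the real axis. By odd reflection it extends to
the whole plane with those points removed. At each of them the only possible singularity
is a multiple of $\ln|z-E|$, which is even under the reflection and so is absent. An
entire harmonic function of growth $O(|z|^{1/2})$ is constant, and here the constant is
zero. This proves (11).

Now differentiate (11) with respect to $\im z$ at $z=-B$. The right side gives $\T$. The
left side gives $-2\im(D'/D)$, which equals $\Tr\Omega$ by (9), since $G_0(-B)$ is
Hermitian. This proves (5).

Comparison with the vacuum rate $\delta m^2t$ shows that $\T$ bounds the effective
observation time of a bound neutron. The mass $m_0$ in the dimensional estimate
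$\Gamma=\mu_{n\bar n}^2/m_0$ of \cite{kop} therefore obeys $m_0\ge4/(N\T)$.\\

{\bf 4.} For the deuteron $N=1$, $\varphi=\psi$, and $2M=m$ is the nucleon mass. We
write $B=\kappa^2/m$, with $\kappa=45.7$ MeV $=0.2316$ fm$^{-1}$, and
$\Gamma=\delta m^2/R_d$. Then (6) reads
$$ R_d\ \ge\ 1/\T . \eqno(12)$$

{\it Equality holds whenever the $\bar np$ and $np$ potentials differ by one absorptive
separable term.} To see this, let $\bar H=H_N+c|g\rangle\langle g|$, with $\im c<0$ and
$\langle g|\psi\rangle\ne0$. Then $(\bar H^\dagger+B)\psi=c^*\langle g|\psi\rangle g$,
so $G^\dagger g$ is proportional to $\psi$. By (4), $\Omega$ is proportional to
$|\psi\rangle\langle\psi|$, and $\langle\psi|\Omega|\psi\rangle=\Tr\Omega$. The $np$
potential is arbitrary here and may include the tensor force.

Let $a$ be the $^3S_1$ $\bar np$ scattering length and $b=-\im a>0$. Near threshold
$-\ln\eta\simeq2bk$, where $E=k^2/m$. If only this term is kept in (5), one finds
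$$ \T_0=\frac{mb}{\kappa},\qquad \Gamma_0\equiv\delta m^2\T_0=
\frac{\mu_{n\bar n}^2m^2}{32\pi\kappa}\,[v\sigma^{ann}]_{v\to0}, \eqno(13)$$
where $v\sigma^{ann}=8\pi b/m$ refers to the triplet state. This is the zero-range
formula of \cite{lak,eft}.\footnote{The coefficient in \cite{kop} is twice that in (13),
and the one in \cite{kp} is half of it. The second mismatch was noted in \cite{eft}.}
It is thus the leading term of an exact upper bound.

A lower bound on the width requires some knowledge of the range. Suppose that the kernel
of $V$ is symmetric (time reversal invariance), and that its absorptive and nonlocal
parts are confined to $r,r'<r_0$. Outside there may be a real local potential, for
example from meson exchange. We require $\kappa<\alpha$, which holds for one-pion
exchange, where $\alpha=m_\pi/2$.

Let $F_\pm(r)$ be the $2\times2$ exterior solutions that behave as
$\delta_{cc'}e^{\pm i(kr-L_c\pi/2)}$. Let $\Phi$ be the regular solution that equals
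$i(F_--F_+S)/2k$ for $r>r_0$. The Wronskian $F_+^T\Phi'-F_+'^{\,T}\Phi$ is the unit
matrix, so the jump condition for the Green function gives
$$ G(r,r')=m\,\Phi(r)F_+^T(r'),\qquad r<r',\quad r'>r_0 . \eqno(14)$$
Since $\kappa<\alpha$, this continues to $k=i\kappa$, where $F_\pm$ are real. Write
$S=1+2ikf$, and from now on let $f$ be the on-shell amplitude continued to $k=i\kappa$.
By symmetry the kernel of $\Omega$ is $2\im G(r,r')$. For $r,r'>r_0$ it equals
$2mF_+(r)(\im f)F_+^T(r')$.

With $Q$ the projector on $r>r_0$ and $\psi$ chosen real, we therefore know
\begin{gather*}
\T_{ext}=\Tr Q\Omega Q=2m\int_{r_0}^\infty{\rm tr}\,[F_+(\im f)F_+^T]\,dr,\\
t_{ext}=\langle Q\psi|\Omega|Q\psi\rangle=2m\,J^T(\im f)J,\qquad
J=\int_{r_0}^\infty F_+^T\psi\,dr ,
\end{gather*}
and also the interior probability $P=1-\|Q\psi\|^2$. {\it The reduced lifetime satisfies}
$$ \left|R_d^{-1/2}-t_{ext}^{1/2}\right|\ \le\ \sqrt{P\,(\T-\T_{ext})}\,. \eqno(15)$$
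Indeed, $R_d^{-1/2}=\|\Omega^{1/2}\psi\|$ and $t_{ext}^{1/2}=\|\Omega^{1/2}Q\psi\|$.
They differ by at most $\|\Omega^{1/2}(1-Q)\psi\|$, whose square is at most
$P\Tr[(1-Q)\Omega(1-Q)]$. By (5) the last trace is $\T-\T_{ext}$.

Only on-shell and spectral data and the tails of the forces enter (15). The sum rule has
eliminated the region $r<r_0$, where annihilation takes place.

The inequality (15) is also sharp. If $W$ has rank one, then $\Omega=|e\rangle\langle e|$
with a real $e$. Apply to $H_N$ a reflection $1-2|q\rangle\langle q|$, with $q$ real,
smooth, normalized and supported in $0<r<r_0$. This changes neither $B$, nor the $np$
phases, nor $Q\psi$. It can bring $(1-Q)\psi$ arbitrarily close to any real interior
function of the same norm. So
$R_d^{-1/2}=|\langle e|Q\psi\rangle+\langle e|(1-Q)\psi\rangle|$ comes arbitrarily close
to every nonnegative value allowed by (15).\\

{\bf 5.} The analogy between the decay amplitude and the charge form factor at zero
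momentum transfer was pointed out in \cite{kop}. It can now be made exact. Consider the
$S$ wave with both potentials vanishing beyond $r_0$, and let $\im f>0$. Write the
deuteron function as $\psi=\sqrt{2\kappa Z}\,y$, with $y=e^{-\kappa r}$ for $r>r_0$.
Define two lengths by
$$ \frac1Z=2\kappa\|y\|^2=1-\kappa r_{np},\qquad
\T=\frac{m\im f}{\kappa}\,(1-\kappa\bar r). \eqno(16)$$
The first is the $np$ effective range at the deuteron pole, $r_{np}\simeq1.75$ fm, so
that $Z\simeq1.68$. The second, $\bar r$, is fixed through (5) by $\bar np$ data alone.

The function $\bar y=\im\Phi/\im f$ also equals $e^{-\kappa r}$ for $r>r_0$. By (14),
$$ \Omega=2m\im f\,|\bar y\rangle\langle\bar y|+\Omega' , \eqno(17)$$
where the kernel of $\Omega'$ vanishes unless $r,r'<r_0$. Any interior function can be
extended outside so as to be orthogonal to $\bar y$. Hence $\Omega\ge0$ implies
$\Omega'\ge0$. The expectation value of (17) is
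$$ \frac1{R_d}=\frac{m\im f}{\kappa}\,Z\left(1+\frac{\kappa\ell}2\right)^2
+\langle\psi|\Omega'|\psi\rangle,\qquad
\ell=4\int_0^{r_0}(y\bar y-e^{-2\kappa r})\,dr . \eqno(18)$$
Its trace gives $2\|\bar y\|^2=1/\kappa-\bar r-\Tr\Omega'/(m\im f)$. Inserting
$2y\bar y=y^2+\bar y^2-(y-\bar y)^2$ into $\ell$, we obtain
$$ \ell=-r_{np}-\bar r-2\|y-\bar y\|^2-\frac{\Tr\Omega'}{m\im f}
\ \le\ -r_{np}-\bar r . \eqno(19)$$
This treatment of an overlap integral goes back to Bethe and Longmire \cite{bl}. Put
$r_*=(1-e^{-2\kappa r_0})/\kappa$. Then $2\int_0^{r_0}y^2dr=r_*-r_{np}$ and
$2\int_0^{r_0}\bar y^2dr\le r_*-\bar r$, and the Schwarz inequality bounds $\ell$ on
both sides:
$$ |\ell+2r_*|\ \le\ 2\sqrt{(r_*-r_{np})(r_*-\bar r)}\,. \eqno(20)$$
Equations (18)--(20) are exact in $\kappa$.

To compare with EFT, let $\kappa\to0$ with $r_0$ fixed and $r_{np}$ bounded. Keep the
$\bar np$ potential fixed, with $D(0)\ne0$. Then $\rho G\rho=K(1+XK)^{-1}$ is analytic
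at $\kappa=0$ in trace norm, so $\ell$ and $\Tr\Omega'$ stay bounded. The interior
probability is $O(\kappa)$, so the last term in $1/R_d$ is of relative order $\kappa^2$.
Also $f=-a-\kappa a^2+O(\kappa^2)$. Therefore
$$ \Gamma/\Gamma_0=1+\kappa\,(r_{np}+2\re a+\ell)+O(\kappa^2). \eqno(21)$$
This is the pionless form of Eq.~(16) of \cite{eft}. It identifies $\ell$ with the
undetermined term there, which is proportional to the constant $\im\tilde B_0$ of an
$NN\to N\bar N$ contact vertex.

By (19), {\it the term $r_{np}$ in (21) cancels, and what remains of the dependence on
the deuteron wave function can only lower the width.} The factor $Z>1$ expresses that
probability missing from the interior has moved into the tail. The choice $\ell=0$ keeps
this enlarged tail but also continues it down to $r=0$ in the overlap, and so conflicts
with the normalization of the wave function.

In the same limit $\bar r$ has a simple representation. Subtract $2bk$ from
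$-\ln\eta=2bk+O(k^3)$ in (5) and compare with (16). The result is
$$ \bar r=2\re a+\frac{2}{\pi b}\int_0^\infty\frac{\ln\eta+2bk}{k^3}\,dk
-\frac1{mb}\sum_j\frac{\gamma_j}{|E_j|^2}+O(\kappa). \eqno(22)$$
For a pointlike $\bar np$ interaction one has $f=1/(\kappa-1/a)$, $\bar y=e^{-\kappa r}$
everywhere and $\Omega'=0$, so $\bar r=0$.\footnote{This checks (22). For $\re a>0$
there is one pole, $E_1=-1/(ma^2)$, and $\ln\eta=2\im\arctan ka$. The three terms are
$2\re a$, $2\re a$ and $-4\re a$.} With the value $a=(0.44-0.96i)$ fm used in \cite{eft}
we then get, for every deuteron wave function,
$$ \kappa\ell\le-0.40,\qquad
R_d\ \ge\ |1-\kappa a|^2/\T_0=1.30\cdot10^{22}\,{\rm s}^{-1}. \eqno(23)$$

The perturbative pions of \cite{eft} change this little. Let $\xi=\kappa/m_\pi$ and
$\Lambda=4\pi F_\pi^2/(g_A^2m)\simeq284$ MeV. The full result of that paper is
$$ \frac{\Gamma}{\Gamma_0}=1+\kappa\left[r_{np}+2\re a-\frac4{3\Lambda}\,
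\frac{2-2\xi-5\xi^2+6\xi^3}{1+2\xi}+\ell_\pi\right]=1.47+\kappa\ell_\pi , \eqno(24)$$
where $\ell_\pi$ denotes the contact term, estimated there as $\kappa\ell_\pi=0\pm0.4$.

We compute $\Tr\Omega$ to the same order for pointlike annihilation plus the pion
potential $mV_\pi=-\zeta e^{-m_\pi r}/r$, where $\zeta=m_\pi^2/3\Lambda$. The tensor
force does not contribute at first order. The Green function is
$G=G_\pi+m|p\rangle\langle p|/[c+\Sigma(\kappa)]$. Here $G_\pi$ is the real Green
function of $V_\pi$, $p$ is the decaying solution with $p(0)=1$, and $c$ is a complex
constant. We take $\Sigma(0)=0$, and $dG/dz=G^2$ requires $\Sigma'=2\kappa\|p\|^2$. To
first order in $\zeta$,
\begin{gather*}
\Sigma=\kappa+\int_0^\infty mV_\pi\,(e^{-2\kappa r}-1)\,dr=\kappa+\zeta\ln(1+2\xi),\\
-a=\frac{\zeta}{m_\pi^2}+\frac{1+2\zeta/m_\pi}{c}\,.
\end{gather*}
The second line is the Born term plus $p(\infty)^2/c$ at $\kappa=0$. Eliminating $c$
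from $\T=(m/\kappa)\Sigma'\im(c+\Sigma)^{-1}$ gives, at NLO,
$$ \frac{\T}{\T_0}=1+2\kappa\re a-\frac{2\kappa}{3\Lambda}\,\frac{1-2\xi}{1+2\xi}
=1.18 . \eqno(25)$$
Since $2(2-2\xi-5\xi^2+6\xi^3)=1-2\xi+(1+2\xi)(3-8\xi+6\xi^2)$, Eq.~(24) is identically
$$ \frac{\Gamma}{\Gamma_0}=\frac{\T}{\T_0}+\kappa(r_s+\ell_\pi),\qquad
r_s=r_{np}-\frac{2(3-8\xi+6\xi^2)}{3\Lambda}=1.27\ {\rm fm}. \eqno(26)$$
The length $r_s$ is the non-pionic part of the effective range, the same combination
that fixes the constant $C_2$ in Eq.~(8) of \cite{eft}. Apart from this subtraction, the
trace thus reproduces the whole $\xi$ dependence of that calculation, which is an
independent check. For pointlike annihilation the bound requires
$\kappa\ell_\pi\le-\kappa r_s\simeq-0.3$. This excludes the central value of \cite{eft}
and most of its error band.\\

{\bf 6.} Real annihilation is not pointlike: potential calculations are mainly sensitive
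to distances of $0.8$--$1$ fm \cite{bar}. Suppose that $\bar y$ is depleted in the
interior in the same way as $y$, so that $\bar y=y$ and $\ell=-2r_{np}$. The factor
$Z(1+\kappa\ell/2)^2$ in (18) is then $1/Z$, whereas $\ell=0$ makes it $Z$. The ratio
$Z^2\simeq2.8$ has the size of the disagreement between \cite{eft} and \cite{hm}.

Equal shapes are realized when both potentials are of the Yamaguchi form \cite{yam},
proportional to $|g\rangle\langle g|$ with $g=e^{-\beta r}$. By section 4 the bound (12)
is then an equality. Put $s=1+\kappa/\beta$. From
$\langle g|G_0|g\rangle=m/(2\beta^3s^2)$ we get $D=1-\lambda/s^2$, with a complex
strength $\lambda$. By (10), $a=-d\ln D/d\kappa$ at $\kappa=0$, which fixes
$1/\lambda=1-2/(\beta a)$. Then $\T=(m/\kappa)\im(d\ln D/d\kappa)$ gives
$$ R_d=\frac{\kappa}{mb}\;\frac{\left|s^2-\tfrac12(1+s)\kappa a\right|^2}{s}\,.
\eqno(27)$$
The deuteron function is $y=e^{-\kappa r}-e^{-\beta r}$, so $Z=s/(2-s)^2$ and $s=1.167$.
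No parameter is left free.

The table compares the values of $R_d$, in units of $10^{22}\,{\rm s}^{-1}$, for two
chiral and two Dover-Richard potentials. The scattering lengths and the columns ``EFT''
and ``Full'' (the numerical solution) are taken from Table I of \cite{hm}.
\begin{center}
\begin{tabular}{lccccc}
\hline
Potential & $a$ (fm) & Eq.~(13) & EFT & Eq.~(27) & Full\\
\hline
N$^2$LO & $0.44-0.91i$ & 1.60 & $1.1\pm0.3$ & 2.22 & 2.49\\
N$^3$LO & $0.44-0.96i$ & 1.52 & $1.2\pm0.3$ & 2.12 & 2.56\\
DR$_1$  & $0.87-0.66i$ & 2.21 & $1.4\pm0.4$ & 2.53 & 2.56\\
DR$_2$  & $0.89-0.71i$ & 2.06 & $1.3\pm0.3$ & 2.34 & 2.40\\
\hline
\end{tabular}
\end{center}
The difference from the full calculation falls from a factor of about two to between
$1\%$ and $17\%$. Equation (27) rests on an assumed shape, so it illustrates the
cancellation (19) and is not a precision value. It shows that most of the disagreement
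is removed without any appeal to nonperturbative pions. Since the limit on
$\tau_{n\bar n}$ scales as $R_d^{-1/2}$, this supports the weaker limit of \cite{sno}
against its strengthening in \cite{eft}.

The results have two limitations. First, they concern the one-body $n-\bar n$ vertex and
nonrelativistic, energy-independent optical potentials. Direct two-nucleon
$\Delta B=2$ operators would give a further contribution to $\tilde B_0$, which (19) and
(20) do not constrain. Second, the numbers in (23) and (25) refer to pointlike
annihilation. We have not evaluated (5) with empirical amplitudes.

Such an evaluation needs the product $\eta=\eta_S\eta_D$ of the isovector
$^3S_1$--$^3D_1$ inelasticities, which partial wave analysis provides up to
$E\simeq180$ MeV \cite{zt}, and the quasibound states. Relative to
$\T_0\simeq(10\ {\rm MeV})^{-1}$, higher energies contribute less than $2\%$ times the
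largest value of $-\ln\eta$ there. Each pole contributes at most $2/|E_j+B|$. If, for
instance, $\eta\ge e^{-2bk}$ at all energies, the integral does not exceed $\T_0$. A
single quasibound state could then supply the central value in (24) only if its complex
energy lay within $43$ MeV of the deuteron mass. In general, a width larger than the
zero-range value must come with extra inelasticity or with quasibound states, and both
belong to baryon-number-conserving antinucleon physics.

\end{document}
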